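\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ov}{\overline}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\md}{\underline{d}}
\newcommand{\PXb}{\overline{P^d_X}}
\newcommand{\Wb}{\overline{W^r_{d,X}}}
\newcommand{\Wmdr}{W^r_{\md}(X)}

\begin{document}
\begin{center}
{\bf\large An elementary proof of the Brill-Noether theorem for binary curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent
{\bf Abstract.}
A short proof is given of Caporaso's theorem on the dimension of the Brill-Noether varieties of a general binary curve. The argument is the same for every $r$ and in every characteristic. Both the upper bound and the existence statement are deduced by counting the roots of one polynomial.

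\section{Introduction}

This note concerns binary curves, which are obtained by gluing two projective lines at $g+1$ pairs of points. The ground field $k$ is algebraically closed, of any characteristic. The Brill-Noether theorem for these curves says that, on a general one, the balanced line bundles of degree $d$ with at least $r+1$ independent sections form a variety of the expected dimension, and that the same is true in the compactified Jacobian. Our aim is to prove this with little more than linear algebra.

For $r\leq 2$ the theorem is due to L. Caporaso \cite[Theorem 24]{C}. Her proof treats $r=0$, $1$, $2$ separately. The first case rests on her extension of Martens' theorem and on results about the theta divisor; the other two rest on dimension counts in spaces of maps to $\mathbb{P}^1$ and $\mathbb{P}^2$. The lower bound is imported from the existence theorem of Kempf and Kleiman-Laksov for smooth curves. B. Osserman \cite{O} later related the problem to limit linear series.

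The dimension statement for arbitrary $r$ was proved by X. He \cite{He}, who adapted the degeneration of P. Griffiths and J. Harris \cite{GH}. He argues by induction on the genus, trading nodes for ramification conditions, and takes limits in spaces of linear series over Esteves' compactified Jacobian. His theorem also covers series with imposed ramification, which we do not consider.

What we offer is thus a new proof of a known result. We write the gluing equations for the sections of a line bundle, and specialize the two components differently: on the first, the marked points collide at different speeds; on the second, they tend to a geometric progression. The first specialization forces linear relations among the values of the sections at consecutive points. These relations give roots of a discrete Wronskian on the second component. Comparing the number of roots with the degree yields exactly the Brill-Noether inequality. We need no ramification conditions and no properness statement, and we use neither the lemmas of \cite{C}, \cite{He} nor any theorem on smooth curves.

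Several ingredients have precedents. Counting zeros of a Wronskian is the method of D. Eisenbud and J. Harris for cuspidal curves \cite{EH}. Discrete Wronskians were studied in \cite{MTV}, and applied in \cite[Section 3]{sec} to Schubert conditions given by secants along arithmetic progressions. Detecting the dimension of a subvariety of a torus by valuations goes back to Bergman and to Bieri-Groves \cite{BG}. Our existence proof starts from the familiar fact that sending given points of $\mathbb{P}^1$ to given points of $\mathbb{P}^r$ is a linear problem; see for instance \cite{FL}.

Section~\ref{setup} fixes the notation. The count of roots is carried out in Section~\ref{ineq}, and Theorem~\ref{BN} is deduced from it in Section~\ref{dim}. A closing remark, independent of that proof, applies the gluing equations to the Clifford index.

\section{Set-up}
\label{setup}

\subsection{Line bundles on binary curves.}
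Let $K\supset k$ be a field, let $g\geq 0$, and put $n=g+1$. Choose distinct $p_1,\ldots,p_n\in K$ and distinct $q_1,\ldots,q_n\in K$. Gluing the point $p_i$ of one copy of $\mathbb{P}^1$ to the point $q_i$ of another, for every $i$, gives a {\it binary curve} $X$ of genus $g$. We call $X$ {\it generic} if the $2n$ elements $p_i,q_i$ are algebraically independent over $k$.

Let $K[x]_a$ be the space of polynomials of degree at most $a$; it is zero if $a<0$. Fix a multidegree $\md=(a,b)$ and put $d=a+b$. A line bundle of multidegree $\md$ is obtained by gluing $\mathcal{O}(a)$ to $\mathcal{O}(b)$ with constants $c=(c_1,\ldots,c_n)\in (K^*)^n$. This identifies $\Pic^{\md}X$ with $(K^*)^n/K^*$, and the space of sections of the line bundle with
\begin{equation}
\label{H}
H(c)=\{(f,h)\in K[x]_a\times K[x]_b:\ h(q_i)=c_if(p_i)\ \text{ for } i=1,\ldots,n\}.
\end{equation}
We define $H(c)$ by the same formula for every $c\in (K\cup\{\infty\})^n$, reading the $i$-th equation as $f(p_i)=0$ when $c_i=\infty$.

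\subsection{Brill-Noether varieties.}
\label{W}
The multidegree $\md$ is {\it balanced} if $|a-b|\leq g+1$, and {\it strictly balanced} if $|a-b|\leq g$. For $r\geq 0$ put
$$
\Wmdr=\{L\in \Pic^{\md}X:\ h^0(L)\geq r+1\},\qquad \rho=g-(r+1)(g-d+r).
$$
Lowering both $g$ and $d$ by one lowers $\rho$ by one. A negative upper bound for the dimension of a set will mean that the set is empty.

For $g\geq 2$, let $\PXb$ be the compactified Jacobian of \cite{C94}; its points are described in \cite[2.2]{C}. It is a finite disjoint union of locally closed strata $\Pic^{\md'}Y_S$ and at most one further point $\ell_0$. Here $Y_S$ is the normalization of $X$ at a set $S$ of $e$ nodes, $0\leq e\leq g$, so that $Y_S$ is a binary curve of genus $g-e$, and $\md'$ is any strictly balanced multidegree on $Y_S$ of total degree $d-e$. The point $\ell_0$ occurs when $m=(d-g-1)/2$ is an integer. It represents $(\mathcal{O}(m),\mathcal{O}(m))$ on two disjoint lines, which has $h^0=\max\{0,d-g+1\}$. By definition, $\Wb\subset\PXb$ is the set of points whose line bundle has $h^0\geq r+1$.

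\subsection{Valuations.}
\label{val}
Let $F_0\subset F$ be fields, and let $t_1,\ldots,t_m\in F$ be algebraically independent over $F_0$. There is a valuation $v$ of $F$, trivial on $F_0$, which takes any prescribed positive integer values on the $t_i$. Indeed, the lowest weighted degree of a polynomial defines one on $F_0(t_1,\ldots,t_m)$, and by Chevalley's theorem a valuation extends to any larger field, with a possibly larger value group \cite[3.1]{EP}.

Let $R$ be the valuation ring and $\kappa\supset F_0$ the residue field. For a linear subspace $E\subset F^N$, its {\it reduction} $\ov{E}\subset\kappa^N$ is the image of $E\cap R^N$. Spaces of polynomials are reduced coefficient by coefficient. We have
\begin{equation}
\label{red}
\dim_{\kappa}\ov{E}=\dim_F E.
\end{equation}
To see this, write a basis of $E$ as the rows of a matrix, pick a maximal minor of least value, and change the basis so that the corresponding submatrix is the identity. By Cramer's rule all entries now lie in $R$. The rows are then an $R$-basis of $E\cap R^N$, and their reductions are independent.

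\section{The basic inequality}
\label{ineq}

This section is devoted to the following statement.

\begin{prop}
\label{key}
Let $X$ be a generic binary curve over $K$, let $\md=(a,b)$ and $r\geq 0$. Suppose that $c\in (K\cup\{\infty\})^n$ satisfies $\dim H(c)\geq r+1$ and
\begin{equation}
\label{hyp}
\#\{i: c_i=\infty\}\leq a<\#\{i: c_i\neq 0\}.
\end{equation}
Then $\#\{i: c_i\in\{0,\infty\}\}\leq \rho$. In particular, $\rho\geq 0$.
\end{prop}

We shall need a discrete form of the Pl\"ucker formula.

\begin{lemma}
\label{wr}
Let $\kappa$ be a field, let $h_0,\ldots,h_r\in\kappa[x]_b$ be linearly independent, and let $\zeta\in\kappa^*$ be such that $1,\zeta,\ldots,\zeta^b$ are distinct. Then the polynomial
$$
D(x)=\det\bigl(h_j(\zeta^m x)\bigr)_{0\leq j,m\leq r}
$$
is not zero, and has at most $(r+1)(b-r)$ nonzero roots, counted with multiplicity.
\end{lemma}

\begin{proof}
Changing the basis of $\langle h_0,\ldots,h_r\rangle$ multiplies $D$ by a nonzero constant. Choose first a monic basis with distinct degrees $e_j\leq b$. The coefficient of $x^{\sum e_j}$ in $D$ is the Vandermonde determinant $\det(\zeta^{me_j})\neq 0$. Thus $D\neq 0$ and
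$$
\deg D=\textstyle\sum e_j\leq (r+1)b-r(r+1)/2.
$$
A basis with distinct orders of vanishing at $0$ shows that $x^{r(r+1)/2}$ divides $D$. The bound follows by subtraction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
{\it Step 1: we may assume $c\in (K^*)^n$.}
By (\ref{hyp}), at least one $c_j$ lies in $K^*$. If $c_i=\infty$, divide $f$ by $x-p_i$; if $c_i=0$, divide $h$ by $x-q_i$. Then discard the $i$-th node. This identifies $H(c)$ with a space of the same kind on a generic curve of genus $g-1$, with $a$, respectively $b$, lowered by one, and with the remaining $c_j$ multiplied by elements of $K^*$. Condition (\ref{hyp}) is preserved, and both sides of the desired inequality drop by one.

So let $c\in (K^*)^n$ and $0\leq a\leq g$; we must show that $\rho\geq 0$. No nonzero $f\in K[x]_a$ vanishes at all the $p_i$. Hence
$$
A=\{(c_1f(p_1),\ldots,c_nf(p_n)):\ f\in K[x]_a\}\subset K^n
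$$
has dimension $a+1$, and $(f,h)\mapsto h$ is injective on $H(c)$. We obtain a subspace $V\subset K[x]_b$ of dimension $r+1$ such that $(h(q_1),\ldots,h(q_n))\in A$ for all $h\in V$. In particular $b\geq r$.

\smallskip
{\it Step 2: specialization.}
Choose $\zeta\in k^*$ such that $1,\zeta,\ldots,\zeta^{b+n}$ are distinct. As $X$ is generic, \ref{val} provides a valuation of $K$, trivial on $k$, with
$$
v(p_i)=2i,\qquad v(q_i-\zeta^i)=1\qquad (i=1,\ldots,n).
$$
By (\ref{red}), $\ov{A}$ has dimension $a+1$, and $\ov{V}$ has a basis $h_0,\ldots,h_r$. Since $q_i$ reduces to $\zeta^i$,
\begin{equation}
\label{inA}
(h_j(\zeta),h_j(\zeta^2),\ldots,h_j(\zeta^n))\in\ov{A}\qquad (j=0,\ldots,r).
\end{equation}

\smallskip
{\it Step 3: the space $\ov{A}$ almost splits at every place.}
For $s\in\Z$, let $\ov{A}_{\leq s}$ and $\ov{A}_{>s}$ be the subspaces of vectors of $\ov{A}$ supported on the indices $i\leq s$ and $i>s$ respectively. Call their dimensions $\alpha_s$ and $\beta_s$. We claim that
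\begin{equation}
\label{split}
\alpha_s+\beta_s\geq a+1-\epsilon_s,\qquad\text{where }\
\epsilon_s=\begin{cases}1&\text{if } 1\leq s\leq g,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
If $s\leq 0$ or $s\geq n$, one of the two subspaces is $\ov{A}$. Let $1\leq s\leq g$ and put $z=(q_1-\zeta)^{2s+1}$, so that $v(z)=2s+1$. The polynomials $f$ with $f(z)=0$ give a subspace $A'\subset A$ of dimension $a$. For such an $f$, the polynomial $xf/(x-z)$ is again in $K[x]_a$. Therefore
$$
(u_i)_i\in A'\ \Longrightarrow\ \Bigl(\frac{p_i}{p_i-z}\,u_i\Bigr)_i\in A.
$$
The factor $p_i/(p_i-z)$ reduces to $1$ for $i\leq s$, and to $0$ for $i>s$. So a vector of $\ov{A'}$ stays in $\ov{A}$ when its coordinates of index $i>s$ are replaced by zeros. This means that $\ov{A'}\subset \ov{A}_{\leq s}\oplus\ov{A}_{>s}$, and (\ref{split}) follows from (\ref{red}).

\smallskip
{\it Step 4: counting roots.}
For $-r\leq s\leq g$, put
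$$
J_s=\{s+1,\ldots,s+r+1\}\cap\{1,\ldots,n\}.
$$
The coordinate projection $\ov{A}\to\kappa^{J_s}$ kills $\ov{A}_{\leq s}\oplus\ov{A}_{>s+r+1}$. By (\ref{split}), its rank $\gamma_s$ satisfies
$$
\gamma_s\leq a+1-\alpha_s-\beta_{s+r+1}\leq \beta_s-\beta_{s+r+1}+\epsilon_s.
$$
We sum over $s$. The right hand side telescopes, with $\beta_s=a+1$ for $s\leq 0$ and $\beta_s=0$ for $s\geq n$. Also, each of $1,\ldots,n$ lies in exactly $r+1$ of the sets $J_s$. Thus
\begin{equation}
\label{sums}
\sum_{s=-r}^g\gamma_s\leq (r+1)(a+1)+g,\qquad \sum_{s=-r}^g\#J_s=(r+1)(g+1).
\end{equation}

Now form the determinant $D$ of Lemma~\ref{wr}. At $x=\zeta^{s+1}$, the columns of its matrix are the vectors $(h_j(\zeta^i))_j$ for $s+1\leq i\leq s+r+1$. By (\ref{inA}), the columns with $i\in J_s$ form a matrix of rank at most $\gamma_s$. After constant column operations, then, at least $\#J_s-\gamma_s$ columns vanish at $x=\zeta^{s+1}$. So $\zeta^{s+1}$ is a root of $D$ of multiplicity at least $\#J_s-\gamma_s$. These points are nonzero and distinct, hence Lemma~\ref{wr} and (\ref{sums}) give
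$$
(r+1)(b-r)\ \geq\ \sum_{s=-r}^g(\#J_s-\gamma_s)\ \geq\ (r+1)(g-a)-g.
$$
As $d=a+b$, this is the inequality $\rho\geq 0$.
\end{proof}

\section{Dimension of Brill-Noether varieties}
\label{dim}

For $r\leq 2$, the next statement is \cite[Theorem 24]{C}. Since the ambient varieties have dimension $g$, the equalities can hold only for $\rho\leq g$; this restriction is tacit in \cite{C}, and we make it explicit.

\begin{thm}
\label{BN}
Fix integers $g\geq 0$, $r\geq 0$ and $d$. A general binary curve $X$ of genus $g$ over $k$ has the following properties.
\begin{enumerate}[(i)]
\item
$\dim\Wmdr\leq\rho$ for every balanced $\md$ of total degree $d$. If $0\leq\rho\leq g$, equality holds for some balanced $\md$; if $0\leq \rho<g$, one can take $\md=(d-r,r)$.
\item
For $g\geq 2$, the variety $\Wb$ is empty if $\rho<0$, and has dimension $\min\{\rho,g\}$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
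If $d\geq g+r$, that is if $\rho\geq g$, Riemann-Roch gives $\Wmdr=\Pic^{\md}X$ and $\Wb=\PXb$, and there is nothing more to prove. We assume $d<g+r$.

As the $p_i,q_i$ vary in an open subset $U\subset\mathbb{A}^{2n}$, the condition $\dim H(c)\geq r+1$ defines, by the vanishing of minors, a closed subset of $U\times\mathbb{G}_m^n$. Over a dense open subset of $U$, its fibers have the dimension of the generic fiber, or are empty if the latter is. There are finitely many balanced $\md$ of total degree $d$. So it suffices to prove (i) for a generic $X$ over an algebraically closed field $K$. Let $\widetilde{W}_{\md}\subset (K^*)^n$ be the preimage of $\Wmdr$; if not empty, it has dimension $\dim\Wmdr+1$.

\medskip
\noindent
{\it The upper bound.}
Let $\md=(a,b)$ be balanced, with $\Wmdr$ nonempty of dimension $w$. Then $a$ and $b$ are not both negative. Nor are they both greater than $g$, for then the $n$ equations in (\ref{H}) would be independent, giving $\dim H(c)=d-g+1\leq r$. As $|a-b|\leq g+1$, one of them lies between $0$ and $g$. Exchanging the components if necessary, we assume $0\leq a\leq g$.

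Let $F$ be the function field of a component of $\widetilde{W}_{\md}$ of dimension $w+1$, and let $c_1,\ldots,c_n\in F^*$ be the coordinate functions. Then $\dim_F H(c)\geq r+1$, and some $w+1$ of the $c_i$ are algebraically independent over $K$. By \ref{val}, there is a valuation $v$ of $F$, trivial on $K$, for which the $v(c_i)$ take at least $w+1$ distinct values. Renumber the nodes so that $v(c_1)\leq\ldots\leq v(c_n)$. Dividing $c$ by $c_{a+1}$ does not change $\dim H(c)$, so we may assume $v(c_{a+1})=0$.

Let $\bar c_i\in\kappa\cup\{\infty\}$ be the residue of $c_i$, with $\bar c_i=\infty$ if $v(c_i)<0$. By our normalization $\bar c$ satisfies (\ref{hyp}), and at least $w$ of its coordinates are $0$ or $\infty$. Reducing the equations (\ref{H}) gives $\ov{H(c)}\subset H(\bar c)$, so $\dim H(\bar c)\geq r+1$ by (\ref{red}). The curve $X$ is still generic over $\kappa\supset K$, and Proposition~\ref{key} gives $w\leq\rho$.

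\medskip
\noindent
{\it Existence.}
Assume $0\leq\rho<g$, and let $\md=(a,r)$ with $a=d-r$. Then $a<g$, and $\rho\geq 0$ reads $a\geq r(g-a)$. Hence $r\leq a<g$, and $\md$ is strictly balanced. Consider the vector space
$$
E=\{(f_0,\ldots,f_r)\in (K[x]_a)^{r+1}:\ f_j(p_i)=q_i^jf_0(p_i)\ \text{ for } 1\leq j\leq r,\ 1\leq i\leq n\}.
$$
Counting equations, we find
$$
\dim E\geq (r+1)(a+1)-r(g+1)=\rho+1.
$$
Let $\lambda_i$ be the linear form $f_0(p_i)$ on $E$. Since $a<n$, an element of $E$ is determined by the values of $\lambda_1,\ldots,\lambda_n$.

Given a nonzero element of $E$, put $c_i=1/f_0(p_i)\in K^*\cup\{\infty\}$. As $f_0\neq 0$, at most $a$ of the $c_i$ are $\infty$, so (\ref{hyp}) holds. The $r+1$ pairs $(f_j,x^j)$ are independent elements of $H(c)$. By Proposition~\ref{key}, at most $\rho$ of the $\lambda_i$ vanish on our element.

Thus any $\rho+1$ of the $\lambda_i$ span the dual of $E$. Since $\rho+1\leq n$ and $\dim E\geq\rho+1$, any $\rho+1$ of them form a basis; in particular no $\lambda_i$ is zero. The nonempty open subset of $E$ where $\lambda_1\cdots\lambda_n\neq 0$ is mapped injectively to $\widetilde{W}_{\md}$ by $(1/\lambda_1,\ldots,1/\lambda_n)$. Therefore $\dim\Wmdr\geq\rho$, which completes the proof of (i).

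\medskip
\noindent
{\it The compactified Jacobian.}
We use the description in \ref{W}. As $d<g+r$, the point $\ell_0$ is not in $\Wb$. If $X$ is general, so are the finitely many curves $Y_S$. By (i), $\Wb$ meets each stratum $\Pic^{\md'}Y_S$ in dimension at most $\rho-\#S$. If $\rho\geq 0$, it meets the stratum $\Pic^{(d-r,r)}X$ in dimension exactly $\rho$. This proves (ii).
\end{proof}

\begin{remark}
The equations (\ref{H}) also give quickly the relation between Clifford index and pencils found in \cite[Theorem 16]{C}. Let $X$ be any binary curve, and $L$ a balanced line bundle with $h^0(L)=r+1\geq 2$ and $h^1(L)\geq 2$. Its Clifford index $d-2r$ is unchanged by Serre duality, so we may assume $d\leq g-1$, and by symmetry $a\geq b$. Being balanced, $L$ has $a\leq g$. So $H^0(L)$ injects into $k[x]_b$, whence $r\leq b\leq a$ and $d-2r\geq 0$.

Suppose $d-2r\leq 1$. Then $b=r$ and $a\leq r+1$, and $H^0(L)$ has a basis $(f_j,x^j)$, $0\leq j\leq r$. For $0<j<r$, the polynomial $f_{j-1}f_{j+1}-f_j^2$ vanishes at every $p_i$ and has degree at most $2a\leq d+1\leq g$, so it is zero. Hence $\varphi=f_1/f_0$ satisfies $\varphi(p_i)=q_i$ and $\varphi^r=f_r/f_0$, which gives $r\deg\varphi\leq a\leq r+1$. Either $\deg\varphi=1$, and $\varphi$ defines a pencil of multidegree $(1,1)$ on $X$; or $r=1$ and $a=2$, and $L$ is a pencil of degree $3$ and Clifford index $1$.
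\end{remark}

\end{document}
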